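# Networks from dense quartets: linear time at level 1, NP-complete at every higher level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keijsper and Pendavingh decide in O(n⁶) time whether a dense set of quartets on n taxa is displayed by an unrooted level-1 network. If it is not, they return a certificate of O(n²) quartets. We reduce the time to O(n⁴), which is linear in the input, and the certificate to at most 25(n−2) quartets. Both bounds are optimal up to constant factors. Our algorithm needs density only on the 4-sets containing one fixed taxon. We also show that level 1 is the limit of tractability. The problem is NP-complete for every fixed level k ≥ 2, and the minimum level is NP-hard to approximate within n^{1−ε}.

## 1. Introduction

### Definitions

Let X be a set of n ≥ 4 taxa. A *network* on X is a connected simple graph whose vertices have degree 1 or 3, and whose vertices of degree 1 are the taxa. Its *blobs* are the components left after deleting all cut edges. Its *level* is the maximum of |E(B)| − |V(B)| + 1 over its blobs B. A *level-k network* has level at most k. Thus every blob of a level-1 network is a single vertex or a cycle.

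A *quartet* ab|cd is a partition of four taxa into two pairs. A network *displays* ab|cd if it contains vertex-disjoint a–b and c–d paths. It displays a set Q of quartets if it displays every member. We call Q

- *inconsistent* if no level-1 network displays it;
- *dense* if it contains a quartet on every 4-subset of X;
- *o-dense*, for a taxon o, if it contains a quartet on every 4-subset containing o.

Several quartets on the same 4-set are allowed, and an o-dense set may contain arbitrary further quartets.

A *split* is a partition of X into two nonempty parts. The splits of a network are those induced by its cut edges. A split is *admissible* for Q if there is no ab|cd ∈ Q for which it separates both a from b and c from d. Disjoint paths cannot share a cut edge, so every split of every network displaying Q is admissible. For dense sets, this notion goes back to [1, 5].

### Previous results

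Gambette, Berry and Paul [5] introduced unrooted level-k networks. They proved that the level-1 problem is NP-complete for arbitrary quartet sets. They gave an O(n⁴) algorithm for the case where Q is the set of *all* quartets of a level-1 network, and asked about dense sets.

Keijsper and Pendavingh [10] answered this question. Given a dense Q, they find in O(n⁶) time either a level-1 network displaying Q with the maximum number of splits, or an inconsistent subset of O(n²) quartets. To our knowledge these are the best previous bounds. They also gave an O(n³) algorithm under the promise that Q consists of exactly those quartets of some level-1 network that contain o.

Frohn, Holtgrefe, van Iersel, Jones and Kelk [3] reconstruct most of a semi-directed level-1 network from O(n log n) of its quartets. They assume query access to the exact quartets of an existing network, so their result does not cover arbitrary dense sets.

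For *rooted* networks and dense sets of rooted triplets, level 1 is solvable in linear time [9]. Polynomial algorithms are known for level 2 [8] and for every fixed level [7]. We know of no earlier result on the complexity of the dense quartet problem at any level k ≥ 2.

### New results

Running times refer to the word RAM, with Q given as a list.

**Theorem 1.** *Given a taxon o and an o-dense set Q, a deterministic algorithm finds one of the following in O(|Q|) time:*

*(a) a level-1 network that displays Q and whose splits are exactly the admissible splits;*

*(b) an inconsistent subset of Q with at most 25(n−2) quartets.*

For dense sets the time is O(n⁴). If all quartets contain o, it is O(n³), and the promise required in [10] is no longer needed. The network in (a) has every split of every network displaying Q, so it maximises the number of splits. The subset in (b) is easy to verify, because the linear equations of its quartets add up to 0 = 1.

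**Theorem 2.** *Both bounds are optimal for dense sets.*

*(a) An algorithm that decides inconsistency with error probability at most 1/3 must inspect Ω(n⁴) of the 4-sets in the worst case, even with random access to them.*

*(b) For every n ≥ 5 there is a dense inconsistent set all of whose inconsistent subsets have at least n−2 quartets.*

**Theorem 3.** *For every fixed k ≥ 2, it is NP-complete to decide whether a dense quartet set is displayed by a level-k network.*

**Theorem 4.** *For every ε > 0, it is NP-hard to approximate within a factor n^{1−ε} the minimum level of a network displaying a given dense quartet set. Level n−1 always suffices.*

Unless P = NP, the rooted algorithms of [7, 8] therefore have no unrooted analogue.

We take from [10] the encoding by equations over GF(2), the auxiliary graph on pairs of taxa, and the construction of a network from an order and a set of splits. The main new ingredient in Theorem 1 is Lemma 7. It removes the need for Gaussian elimination and also yields the short certificate.

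## 2. Cyclic orders and equations

This section reproves what we need from [10]. A cyclic order of X *satisfies* ab|cd if the chords ab and cd do not cross. It satisfies exactly two of the three quartets on each 4-set.

**Lemma 5.** *A quartet set is displayed by a level-1 network if and only if some cyclic order satisfies all its members.*

*Proof.* A level-1 network is outerplanar, so it can be drawn in a disc with the taxa on the boundary. Disjoint paths in a disc cannot join alternating pairs of boundary points. Conversely, given a satisfying order, attach the taxa to an n-cycle in that order. ∎

Fix o, and put V = X ∖ {o}. We identify each cyclic order with the linear order ≺ obtained by starting at o. Define x_{ab} ∈ GF(2) to be 1 if a ≺ b and 0 otherwise. Then

$$x_{ba}=1+x_{ab},\qquad x_{ao}=0.$$

We use these identities to keep just one variable z_e for each unordered pair e ⊆ V.

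The sum x_{ac} + x_{bc} is 1 exactly when c lies between a and b. Hence q = ab|cd is satisfied exactly when the affine function

$$L_q(z)=x_{ac}+x_{bc}+x_{ad}+x_{bd}$$

vanishes. There are two kinds of equation:

- If q = ab|co, then L_q involves the two variables z_{ac} and z_{bc}.
- If q = ab|cd avoids o, then L_q involves four variables, indexed by the edges ac, cb, bd, da of a 4-cycle on V.

**Lemma 6.** *If Q is o-dense, the solutions of the system L_q = 0 (q ∈ Q) are exactly the encodings of the cyclic orders satisfying Q.*

*Proof.* A solution defines a tournament on V. Every triple in V can be named a, b, c so that ab|co ∈ Q. Then x_{ac} = x_{bc}, so the triple is not a directed triangle. The tournament is therefore a linear order, and this order satisfies Q. The converse was shown above. ∎

## 3. A lemma on triangles

Let H be the graph whose vertices are the unordered pairs in V, with an edge between ac and bc for each quartet ab|co ∈ Q. We identify this edge with the quartet. If Q is o-dense, then H has the following property.

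> **(T)** For all distinct a, b, c ∈ V, some two of ab, ac, bc are adjacent in H.

Colour each pair by its component in H. By (T), this edge colouring of the complete graph on V has no triangle with three different colours. Such colourings go back to Gallai [4]. It is classical that they have no cycle whose colours are all different, and hence use at most |V| − 1 colours (see [2]). We need a metric strengthening whose constant does not depend on the length of the cycle.

Write dist for distance in H. It is infinite between different components.

**Lemma 7.** *Suppose H satisfies (T). Let R be a set of pairs with dist(e,f) ≥ 7 for all distinct e, f ∈ R. Then the graph (V,R) is a forest.*

*Proof.* The triangle inequality gives the following.

> (∗) If e, f ∈ R are distinct, dist(g,e) ≤ 3 and dist(h,f) ≤ 2, then g and h are not adjacent in H.

We prove the next claim by induction on the length of P.

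*Claim. If P is a path in (V,R) with distinct ends u and v, then dist(uv,e) ≤ 2 for some edge e of P.*

This is trivial for length 1. Otherwise let t be an interior vertex of P. By induction, ut and tv are within distance 2 of two different edges of P. They are not adjacent, by (∗). By (T), uv is adjacent to one of them. Hence

$$\operatorname{dist}(uv,e)\le 3$$

for some edge e = ab of P. Name its ends so that u, a, b, v occur in this order on P, where possibly u = a or b = v. We improve the bound from 3 to 2 in two steps.

*Step 1: dist(uv,av) ≤ 1 and dist(av,e) ≤ 3.* This is clear if u = a, so suppose u ≠ a. By induction, ua is within distance 2 of an edge f of the subpath from u to a. Likewise, av is within distance 2 of an edge f′ of the subpath from a to v. Since f ≠ e and f ≠ f′, (∗) shows that ua is adjacent to neither uv nor av. By (T), uv and av are adjacent. Now (∗) forces f′ = e, so dist(av,e) ≤ 2.

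*Step 2: dist(av,e) ≤ 1.* This is clear if b = v, so suppose b ≠ v. By induction, bv is within distance 2 of an edge of the subpath from b to v, and that edge is not e. By (∗) and Step 1, bv is adjacent to neither av nor ab. By (T), av is adjacent to ab = e.

The two steps give dist(uv,e) ≤ 2, proving the claim.

Suppose an edge uv lay on a cycle of (V,R). The claim, applied to the rest of the cycle, would put uv within distance 2 of another member of R. This is a contradiction. ∎

**Corollary 8.** *If H satisfies (T), every 4-cycle on V has two edges that lie in the same component of H.*

*Proof.* Otherwise its four edges would form a set R contradicting Lemma 7. ∎

## 4. Proof of Theorem 1

Since Q is o-dense, |Q| = Ω(n³). The graph H can be built in O(|Q|) time. Let μ be its number of components, and let κ(e) be the component containing the pair e.

### 4.1 A spanning forest with short paths

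We first compute an inclusion-maximal set R of pairs at mutual distance at least 7. Start with R empty, and maintain the labels

$$\rho(e)=\min\{7,\operatorname{dist}(e,R)\}.$$

Scan the pairs once. When the current pair e has label 7, add it to R. Then run a breadth-first search from e that enters a vertex only if it lowers that vertex's label.

This updates the labels correctly. Indeed, the old labels of adjacent vertices differ by at most 1. So if dist(e,f) < ρ(f), then dist(e,g) < ρ(g) for every g on a shortest e–f path. Each vertex is entered at most seven times overall, so the total time is O(|Q|).

Every component of H meets R. Together with Lemma 7, this gives

$$\mu\le |R|\le |V|-1=n-2. \tag{1}$$

Every pair is within distance 6 of R. A simultaneous breadth-first search from R therefore partitions the vertices of H into |R| trees, rooted in R and of depth at most 6. Extend these trees to a forest F containing a spanning tree of each component of H. This adds |R| − μ edges, which we call *links*.

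### 4.2 Solving the system

By propagating values along F, find a vector π with L_q(π) = 0 for all q ∈ F. The solutions of the equations of F are exactly the vectors

$$z_e=\pi_e+y_{\kappa(e)},\qquad y\in \mathrm{GF}(2)^{\mu}. \tag{2}$$

Substitute (2) into L_q for each q ∈ Q. If q contains o, its two variables belong to the same component. If q avoids o, then two of its four variables belong to the same component by Corollary 8, and the corresponding y-terms cancel. In either case we obtain, in constant time, an equation

$$y_i+y_j=L_q(\pi), \tag{3}$$

where possibly i = j.

Let Γ be the multigraph on the μ components that has, for each q, an edge ij of weight L_q(π). Loops are allowed. Propagate values along a spanning forest of Γ, and test the remaining edges. In O(|Q|) time this gives one of two outcomes:

- a solution of all the equations (3);
- a cycle D of Γ, possibly a loop, whose weights add up to 1.

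In the first case, Lemma 6 gives a cyclic order satisfying Q. We read it off in O(n²) time by counting the predecessors of each taxon. In fact we obtain all satisfying orders, since the other solutions arise by adding a constant to y on each component of Γ.

### 4.3 The certificate

Suppose we obtain D, and regard it as a set of at most μ quartets. For A ⊆ Q, write L_A for the sum of the L_q with q ∈ A.

The function L_D equals 1 at every vector of the form (2). Let S be the set of pairs whose variables have nonzero coefficient in L_D. Then |S| ≤ 4μ. Since the value of L_D at (2) does not depend on y, each component of H contains an even number of members of S.

Let F′ be the subforest of F consisting of

- the roots and all the links;
- the paths from both ends of each link to their roots;
- the paths from the members of S to their roots.

The part of F′ in each component of H is connected, and

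$$|E(F')|\le 13(|R|-\mu)+24\mu .$$

Pair up the members of S within each component. Let J be the symmetric difference of the paths in F′ joining these pairs. The vertices of odd degree in J are exactly the members of S. Hence L_J and L_D have the same linear part. Moreover, L_J(π) = 0 and L_D(π) = 1. So L_D + L_J is the constant function 1.

Thus no cyclic order satisfies the symmetric difference D △ J, which is inconsistent by Lemma 5. By (1), its size is at most

$$\mu+13(|R|-\mu)+24\mu=13|R|+12\mu\le 25(n-2).$$

It can be computed from F and D in O(n²) time. This gives outcome (b).

### 4.4 The network

Suppose instead that we have a satisfying order. Rename the taxa 0, 1, …, n−1 in this order, with o = 0. Represent each split by its part A ⊆ V.

**Every admissible set is an interval.** Suppose that A is admissible and a < b < c, with a, c ∈ A and b ∉ A. There is a quartet of Q on {o,a,b,c}, and admissibility forces it to be ac|bo. But the order does not satisfy this quartet.

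**Any two admissible sets are nested or disjoint.** Otherwise there are admissible sets A, A′ and taxa a ∈ A ∩ A′, b ∈ A ∖ A′ and c ∈ A′ ∖ A. A quartet of Q on {o,a,b,c} would have to equal both ab|co and ac|bo.

**All admissible sets can be found in O(|Q| + n²) time.** Let a < b < c < d. A quartet of Q on these taxa is ab|cd or ad|bc. It rules out an interval [i,j] precisely when the interval contains exactly one taxon from each of its two pairs. This happens

- for ab|cd, when a < i ≤ b and c ≤ j < d;
- for ad|bc, when i ≤ a and b ≤ j < c, or when b < i ≤ c and d ≤ j.

Each quartet thus rules out at most two rectangles in the array of positions (i,j). Record each rectangle by four updates in a two-dimensional difference array. Prefix sums then give the number of rectangles covering each position. The uncovered positions with 1 ≤ i ≤ j ≤ n−1 are the admissible sets.

**Construction.** The admissible sets include V and all its singletons. Under inclusion they form a rooted tree with O(n) vertices, which can be built in O(n²) time. Order the children of each vertex from left to right, and attach o to the root. The result is a plane tree T with no vertex of degree 2. Its leaves occur in the given cyclic order, and its splits are the admissible splits.

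Replace every vertex of degree at least 4 by a cycle, attaching the incident edges to distinct cycle vertices in their plane order. This gives a level-1 network N with the same splits.

**N displays Q.** Let ab|cd ∈ Q. The a–b and c–d paths in T share no edge, because all splits of T are admissible. They therefore share at most one vertex. If they share a vertex v, they use four different edges at v, so v has been replaced by a cycle. The cyclic order of these four edges is that of the corresponding taxa. Since ab|cd is satisfied, the two paths can follow disjoint arcs of this cycle. Every other cycle is visited by at most one of the paths. Hence N displays ab|cd.

This gives outcome (a) and completes the proof of Theorem 1. ∎

### 4.5 The interactive version

Keijsper and Pendavingh also start from an arbitrary Q and request O(n²) further quartets, using O(n⁶) time in total. This improves as well.

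**Corollary 9.** *Let Q be arbitrary, and suppose we may request a quartet on any 4-set containing o. Let Q′ denote Q together with the answers. With O(n²) requests and O(n³ + |Q|) time, we can either conclude that Q′ is inconsistent or find a level-1 network displaying Q′ with the maximum number of splits.*

*Proof.* Maintain a partition of the pairs in V into classes, initially singletons. Within each class, maintain the differences between the variables that are forced by the answers so far. Process each triple of V as follows.

If its three pairs lie in three different classes, request a quartet on the triple together with o. Merge two classes according to its equation.

Otherwise two of its pairs, say ac and bc, lie in one class, so x_{ac} + x_{bc} is known. If it is 0, every order satisfying the answers satisfies ab|co. If it is 1, every such order has c between a and b, and so satisfies ac|bo. Record the implied quartet.

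There are O(n²) merges, and hence O(n²) requests. Relabelling the smaller class at each merge costs O(n² log n) in total.

Let Q* consist of Q′ and the recorded quartets. It is o-dense and has the same satisfying orders as Q′. By [10, Lemma 5 in the arXiv version], a level-1 network displays a quartet if and only if the quartet is satisfied by the boundary order of each of its drawings in a disc. So Q* and Q′ are displayed by the same level-1 networks. Apply Theorem 1 to Q*. ∎

## 5. Proof of Theorem 2

**(a)** Let Q consist of all quartets satisfied by one cyclic order. It is dense and consistent. Adding the third quartet on any one 4-set makes it inconsistent.

Suppose an algorithm inspects at most t of the 4-sets. On input Q, some 4-set is inspected with probability at most $t/\binom n4$. Changing that 4-set changes the acceptance probability by at most this amount. Hence $t\ge\frac13\binom n4$.

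**(b)** For a linearly ordered set X, define the dense set

$$Q_0=\{ab|cd : a<b<c<d\}.$$

Take X = {1,…,n}, and obtain Q by adding to Q₀ the following n−2 *special* quartets:

$$\{1,n\}\,|\,\{i,i+1\}\quad(2\le i\le n-2),\qquad\qquad \{1,n-1\}\,|\,\{2,n\}.$$

In an order satisfying Q, the first n−3 special quartets put 2 and n−1 on the same side of the chord {1,n}. The order therefore satisfies {1,n}|{2,n−1}. It also satisfies the last special quartet, and the member {1,2}|{n−1,n} of Q₀. These are all three quartets on one 4-set, which is impossible. So Q is inconsistent.

For σ: {2,…,n−1} → {0,1}, form a cyclic order as follows. List 1, then σ⁻¹(0) in increasing order, then n, then σ⁻¹(1) in decreasing order. Every set {1,…,b} is an arc of this order, so Q₀ is satisfied. The special quartets hold, respectively, when

$$\sigma(i)=\sigma(i+1)\quad(2\le i\le n-2),\qquad\qquad \sigma(2)\ne\sigma(n-1).$$

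If any one of these conditions is dropped, the others can be met. So every inconsistent subset of Q contains all n−2 special quartets. ∎

## 6. Higher levels

### 6.1 Full sets

Call a 4-set *full* in a network if all three quartets on it are displayed. To *prescribe* a 4-set is to put all three of its quartets into Q.

Contracting the blobs of a network gives its *blob tree*. Let B be a blob other than a single taxon. Each taxon reaches B through a unique cut edge incident with B. The end of that edge in B is the taxon's *attachment vertex*. We say that B *separates* a set of taxa if they reach B through pairwise different cut edges. Any three taxa are separated by exactly one blob, namely their median in the blob tree.

Suppose that ℓ = |E(B)| − |V(B)| + 1 is at least 2. Then B is a subdivision of a cubic multigraph with 2ℓ−2 vertices and 3ℓ−3 edges. We call the subdivided edges the *sides* of B. Every attachment vertex is interior to exactly one side and is incident with exactly one cut edge. A taxon *lies on* the side containing its attachment vertex.

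**Lemma 10.** *Let Z be a full set in a level-k network.*

*(a) Z is separated by a unique blob B. Full sets sharing three taxa are separated by the same blob.*

*(b) B is neither a vertex nor a cycle. It has at most 3k−3 sides, and no three taxa of Z lie on one side.*

*Proof.* No cut edge divides Z into two pairs, since then at most one quartet on Z would be displayed. So the subtree spanned by Z in the blob tree has a vertex of degree 4. This blob B separates Z. The rest of (a) follows from the uniqueness of medians.

The blob B has at least four incident cut edges, so it is not a single vertex. Suppose that B is a cycle, or that three taxa of Z lie on one side. Then we can name the taxa of Z as a, b, c, d, with attachment vertices a′, b′, c′, d′, so that B has an a′–c′ path with the following properties: all its vertices have degree 2 in B, it contains b′, and it avoids d′.

Every b–d path must then contain a′ or c′, while every a–c path contains both. So ac|bd is not displayed, a contradiction. The bound on the number of sides follows from ℓ ≤ k. ∎

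### 6.2 Proof of Theorem 4

Let G be a graph with at least three vertices and no isolated vertex, and let χ be its chromatic number. Put X = V(G) ∪ {h}, where h is new, and order X linearly. Start with the dense set Q₀ of Section 5. Obtain Q by prescribing {a,b,c,h} for every edge ab of G and every other vertex c.

Let λ be the minimum level of a network displaying Q. We show that

$$\chi/6\le\lambda\le\chi. \tag{4}$$

**Upper bound.** Given a partition of X into t ≥ 3 nonempty classes, build a network as follows. Take two disjoint trees, called left and right, each with t leaves and with all other vertices of degree 3. Identify their pendant edges in pairs, obtaining t edges between the two trees. Call these edges *strands*. Subdivide the i-th strand and attach the taxa of the i-th class to it, in increasing order from left to right. The network has level t−1.

A quartet ab|cd is displayed whenever neither c nor d precedes a or b on a common strand. Indeed, a and b can go left, while c and d go right. This covers Q₀.

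It also shows that every 4-set meeting at least three strands is full. At most two of its taxa share a strand, and we send to the left the pair containing the earlier of these two.

Use the classes of an optimal colouring of G, together with {h}. Every prescribed set meets at least three strands, so λ ≤ χ. Using singleton classes instead shows that level n−1 suffices for any quartet set.

**Lower bound.** Consider a network of level λ displaying Q. By Lemma 10(a), the prescribed sets belonging to one edge ab are separated by one blob. This blob is the same for all edges of G:

- for edges ab and ac, the set {a,b,c,h} belongs to both;
- for disjoint edges ab and cd, the sets {a,b,c,h} and {c,d,a,h} share three taxa.

By Lemma 10(b), the vertices of G lying on any one side of this blob either form an independent set or number at most two. Two colours per side therefore suffice, and χ ≤ 2(3λ−3). This proves (4).

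Zuckerman [11] proved that, for every δ > 0, it is NP-hard to approximate the chromatic number of an m-vertex graph within m^{1−δ}. Here n = m+1. By (4), approximating λ within n^{1−ε} would approximate χ within 6(m+1)^{1−ε}. This is at most m^{1−ε/2} for large m. ∎

### 6.3 Proof of Theorem 3

#### Membership in NP

Suppose that a level-k network displays Q. Consider all connected simple graphs of maximum degree at most 3 and level at most k that display Q and in which the taxa have degree 1. Choose one with the fewest vertices. It has three properties.

- No cut edge has a side without taxa, since that side could be deleted.
- No vertex has degree 2. Such a vertex could be suppressed or, if its neighbours are adjacent, deleted.
- No blob with more than one vertex has exactly two incident cut edges, since it could be contracted.

So this graph is a network, and its blob tree has n leaves and no vertex of degree 2. It therefore has O(n) blobs and cut edges. Each blob has at most 2k−2 vertices not incident with a cut edge, so the network has O(kn) vertices. Together with two paths for each quartet, it is a witness of polynomial size.

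#### A host graph

Put r = 3k−3. For k = 2, let K consist of two vertices joined by three parallel edges. For k ≥ 3, let K be a 3-connected simple cubic graph on 2k−2 vertices: take K₄ for k = 3, and the prism over a (k−1)-cycle for k ≥ 4. In all cases K has r edges, and it stays connected when one vertex or one edge is deleted.

To *place* a taxon on an edge of K is to subdivide that edge and attach the taxon to the new vertex.

**Lemma 11.** *Let e and f be distinct edges of K, and let s be an end of e. There is an edge g = g(e,f,s), incident with s and different from e and f, with the following property. Any 4-set with two taxa placed on e, one on f and one on g is full.*

*Proof.* Write e = st. Let p and p′ lie on e, with p nearer to s. Let q lie on f, and let h lie on the edge g to be chosen. Other taxa only subdivide edges and can be ignored.

For any g at s other than e and f, the quartet pp′|qh is displayed, because K − e is connected. So is ph|p′q. Join p to h through s, and join p′ to q through t and the connected graph K − s. If f is incident with s, the taxon q reaches K − s through the other end of f.

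It remains to obtain pq|p′h. If f is incident with s, then g must be the third edge at s. The preceding argument applies with q and h exchanged.

Otherwise k ≥ 3. Let st₁ and st₂ be the other edges at s. The graph K − s is 2-connected, and it remains so when f is subdivided by the attachment vertex q′ of q. By Menger's theorem it has two disjoint paths from {t,q′} to {t₁,t₂}. Choose the indices so that these paths join t to t₁ and q′ to t₂, and put g = st₁. The routes

$$p\to s\to t_2\to q'\to q\qquad\text{and}\qquad p'\to t\to t_1\to h$$

are disjoint. ∎

#### The reduction

We reduce from 3-colourability [6]. We may assume that the input graph G is connected and contains a triangle. Indeed, adding a disjoint triangle and joining the components by cut edges does not affect 3-colourability.

Fix a vertex w of K, with incident edges e₁, e₂, e₃. Identify these three edges with the vertices of a triangle of G. Form G⁺ from G by adding the other r−3 edges of K as new vertices, each adjacent to all other vertices. Then G is 3-colourable if and only if G⁺ is r-colourable. In that case G⁺ has a proper colouring φ: V(G⁺) → E(K) with

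$$\varphi(e)=e\quad(e\in E(K)),\qquad \varphi(v)\in\{e_1,e_2,e_3\}\quad(v\in V(G)). \tag{5}$$

Write each edge of G⁺ as an ordered pair (u,v), and assign it a vertex s_{uv} of K, as follows.

- If both ends belong to E(K), order them arbitrarily. Let s_{uv} be an end of u in K, chosen to be also an end of v if possible.
- Otherwise choose the order so that u ∉ E(K), and put s_{uv} = w.

Call an edge of G⁺ *strong* if it belongs to G or joins two edges of K with a common end. The strong edges form a connected spanning subgraph of G⁺. For any φ as in (5), the edge φ(u) is incident with s_{uv}. If (u,v) is strong, then so is φ(v).

**Taxa.** For each vertex v of G⁺, take a set P_v of r+1 taxa. For each edge (u,v), take one further taxon h_{uv}.

**Prescribed sets.** For each edge (u,v), prescribe all sets

$$\{p,p',q,h_{uv}\},\qquad p,p'\in P_u\text{ distinct},\ q\in P_v. \tag{6}$$

If the edge is strong, also prescribe all sets

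$$\{q,q',p,h_{uv}\},\qquad q,q'\in P_v\text{ distinct},\ p\in P_u. \tag{7}$$

**The intended network.** Given a proper colouring φ as in (5), place P_v on φ(v), and place h_{uv} on g(φ(u),φ(v),s_{uv}).

Without knowing φ, or whether one exists, we can divide the taxa into two kinds. *Inner* taxa are always placed on one of e₁, e₂, e₃. Each *outer* taxon is placed on a known edge not incident with w. Indeed, the edge of a taxon can depend on φ only for P_v with v ∉ E(K), and for h_{uv} with u ∉ E(K). All these taxa are inner.

Fix the order of the outer taxa along their edges. Fix also a linear order of the inner taxa, and place them along each e_i in increasing order away from w. Call the result N_φ. Every edge of K is subdivided, so N_φ is simple. It is a network of level k.

**Making the set dense.** Take K with only the outer taxa placed, and delete e₁ and e₂. Let T be a spanning tree of this connected graph. It has maximum degree at most 3, and w and the outer taxa are among its leaves. For every 4-set Z of taxa, add one *base quartet* to Q:

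1. If Z has at least two inner taxa, pair its two smallest inner taxa, and pair the remaining two taxa.
2. Otherwise take the quartet that T displays on Z, with w standing for the inner taxon if there is one.

The set Q is dense and is computed from G in polynomial time.

#### If G is 3-colourable, then N_φ displays Q

The sets (6) are full by Lemma 11. For a strong edge, φ(u), φ(v) and the edge carrying h_{uv} are the three edges at s_{uv}. So Lemma 11 also shows that the sets (7) are full.

For a base quartet of the first kind, send the two smallest inner taxa towards w. Send any other inner taxa of Z away from w. The second pair can then be joined using the subdivided copy of K − w, disjointly from the first pair.

For a base quartet of the second kind, use the two disjoint paths in T. If one of them ends at w, shorten it along e₃, or extend it along e₁ or e₂, so that it reaches the inner taxon. The other path uses none of these three edges, so the paths remain disjoint.

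#### If a level-k network displays Q, then G is 3-colourable

Fix three taxa in each P_v, and let B_v be the blob separating them.

Consider an edge (u,v). Any two of its sets (6) are connected by a sequence of such sets in which consecutive members share three taxa. By Lemma 10(a), one blob separates them all. This blob separates every two members of P_u, so it is B_u.

If (u,v) is strong, its sets (7) are likewise separated by B_v. The sets {p,p′,q,h_{uv}} and {q,q′,p,h_{uv}} share three taxa, so B_u = B_v. The strong edges form a connected spanning subgraph, so all the B_v equal one blob B. Thus B separates every prescribed set.

By Lemma 10(b), B has at most r sides. Since |P_v| = r+1, two taxa of P_v lie on a common side. Choose such a side and call it ψ(v).

If ψ(u) = ψ(v) for an edge (u,v), then one of the sets (6) has three taxa on one side. This contradicts Lemma 10(b). Hence ψ is a proper colouring of G⁺ with at most r colours, and G is 3-colourable. ∎
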